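\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{On the transfer of higher rho invariant along fibered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

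\begin{document}
\maketitle

\begin{abstract}
The higher rho invariant is a secondary invariant of the signature operator attached to a homotopy equivalence of closed manifolds. Liu and Wang computed it for homotopy equivalences of fibered manifolds which cover the identity of the base. In this paper, we allow an arbitrary homotopy equivalence of the base. We construct a transfer from the analytic surgery sequence of the base to that of the total space, and prove that it preserves higher rho invariants. The formula holds without inverting $2$. It applies whenever the monodromy factors through an a-T-menable or a hyperbolic group. In particular, it applies to all bundles with compact Lie structure group, with no assumption on fundamental groups.
\end{abstract}

\section{Introduction}

Let $F\to E\xrightarrow{\pi}B$ be a smooth fiber bundle of closed connected oriented manifolds, with $\dim B=m>0$ and $\dim F=n$. By a theorem of Chern, Hirzebruch and Serre \cite{CSH}, $\sgn(E)=\sgn(B)\sgn(F)$ as soon as $\pi_1(B)$ acts trivially on $H^*(F;\mathbb R)$. Without a condition on the monodromy this fails \cite{At}.

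Write $G=\pi_1(E)$ and $H=\pi_1(B)$. The signature is refined by the $K$-homology class $[D^{sgn}_E]\in K_{m+n}(C^*_L(\wt E)^G)$ and by its higher index. An orientation-preserving homotopy equivalence $f:E'\to E$ has in addition a higher rho invariant $\rho(f)\in K_{m+n}(C^*_{L,0}(\wt E)^G)$, which obstructs deforming $f$ to a homeomorphism \cite{HR,WXY}. If $f$ is a fiberwise homotopy equivalence over the \emph{identity} of $B$, Liu and Wang \cite[Theorem 1.2]{LW} proved that
\begin{equation}\label{eq:LW}
\rho(f)=k_{mn}\,\phi_0\big([D^{sgn}_B]\otimes\rho(f;B)\big).
\end{equation}
Here $\rho(f;B)$ is their family higher rho invariant, $\phi_0$ is their product map, and $k_{mn}$ is $1$ or $2$ according as $mn$ is even or odd.

This formula does not apply when the base changes. The basic example is the map $\bar g:g^*E\to E$ induced by a homotopy equivalence $g:N\to B$. One would like to compute $\rho(\bar g)$ from $\rho(g)$, but for a nontrivial bundle there is no evident map between the groups containing them. The reason is that $H$ acts on the de Rham complex of the fiber only up to homotopy, and not by unitary operators.

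We construct such a map under a condition on the monodromy $\mu:H\to\mathcal E(F)$, where $\mathcal E(F)$ is the group of homotopy classes of self homotopy equivalences of $F$.

\begin{definition}\label{def:gamma}
A countable group $Q$ has \emph{property $(\gamma)$} if there are a separable proper $Q$-$C^*$-algebra $P$ and classes $\beta\in KK^Q(\C,P)$, $\alpha\in KK^Q(P,\C)$ such that $\gamma=\beta\otimes_P\alpha$ acts as the identity on $K_*(C\rtimes_rQ)$ for every separable $Q$-$C^*$-algebra $C$.
\end{definition}

This is the Dirac--dual Dirac form of the Baum--Connes conjecture with coefficients. It holds for a-T-menable groups \cite{HK}, hence for finite, amenable and free groups, and for hyperbolic groups \cite{Tu,La12}. Below, the subscript $\max$ refers to maximal completions.

\begin{theorem}\label{thm:main1}
Suppose that $\mu$ factors through a homomorphism $H\to Q$, where $Q$ has property $(\gamma)$. Then there is a commutative diagram
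{\footnotesize
\[\minCDarrowwidth10pt
\begin{CD}
K_{m+1}(C^*_{\max}(\wt B)^H)@>>>K_m(C^*_{L,0,\max}(\wt B)^H)@>>>K_m(C^*_{L,\max}(\wt B)^H)@>>>K_m(C^*_{\max}(\wt B)^H)\\
@VV\pi^!V @VV\pi^!V @VV\pi^!V @VV\pi^!V\\
K_{m+n+1}(C^*(\wt E)^G)@>>>K_{m+n}(C^*_{L,0}(\wt E)^G)@>>>K_{m+n}(C^*_{L}(\wt E)^G)@>>>K_{m+n}(C^*(\wt E)^G)
\end{CD}\]}%
of group homomorphisms with the following properties. For every smooth map $g:N\to B$ from a closed oriented $m$-manifold,
\[\pi^!\big(g_*[D^{sgn}_N]\big)=\bar g_*[D^{sgn}_{g^*E}].\]
If $g$ is an orientation-preserving homotopy equivalence, then
\[\pi^!\big(\rho_{\max}(g)\big)=\rho(\bar g).\]
If $H\to Q$ is injective, the same holds with reduced completions in the first row.
\end{theorem}

Together with \eqref{eq:LW}, this gives a product formula in which base and fiber both vary.

\begin{theorem}\label{thm:main2}
Let $E\to B$ be as in Theorem \ref{thm:main1}, and let $E'\to B'$ be another bundle of closed oriented manifolds. Let $f:E'\to E$ be a smooth map covering $g:B'\to B$. Assume that $g$ and the maps on fibers are orientation-preserving homotopy equivalences. Write $f=\bar g\circ f_0$ with $f_0:E'\to g^*E$. Then
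\[\rho(f)=\pi^!\big(\rho_{\max}(g)\big)+k_{mn}\,\bar g_*\phi_0\big([D^{sgn}_{B'}]\otimes\rho(f_0;B')\big).\]
\end{theorem}

The hypothesis concerns only the monodromy. For instance, the theorems apply to all circle, sphere and projective bundles, whatever the groups $G$ and $H$ are. For arbitrary bundles we obtain the same formulas with $\rho_{\max}(g)$ replaced by a finer invariant of $g$ (Theorem \ref{thm:refined}).

We mention the closest earlier work. For trivial bundles, $\rho(g\times\mathrm{id})$ was computed by Weinberger, Xie and Yu \cite{WXY} (for products with $\mathbb R$), by Zenobi \cite{Z17,Z19}, and by Liu and Wang \cite{LW}. In $K$-homology, transfers preserving signature classes are known; see Hilsum \cite{Hi}, \cite[Theorem 1.1]{LW}, and Albin, Banagl and Piazza \cite{ABP}. What is new in Theorem \ref{thm:main1} is the other three columns and the formula for $\rho$. Kubota \cite{Ku} constructed a map of analytic surgery sequences in a different situation, that of codimension two submanifolds.

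Our transfer is modelled on the $L$-theory transfer of L\"uck and Ranicki \cite{LR}, and the main problem is to pass from group rings to $C^*$-algebras. We make homotopies small by an adiabatic rescaling as in \cite{BL}, and then use the almost flat estimate of Hilsum and Skandalis \cite{HS}. This defines a transfer on a Hermitian $K$-group, in the spirit of Karoubi \cite{Ka}, of a Banach algebra built from the bundle. We compare this Banach algebra with the $C^*$-algebra by means of proper coefficients, an idea taken from Lafforgue \cite{La02}.

The paper is organized as follows. Sections \ref{sec:pre} and \ref{sec:sig} recall the geometric $C^*$-algebras and the higher invariants. Section \ref{sec:herm} introduces the Hermitian $K$-group. In Section \ref{sec:lift} we lift operators from the base to the total space. In Section \ref{sec:prod} we prove the two theorems, and in Section \ref{sec:special} we discuss special bundles.

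\section{Preliminary}\label{sec:pre}

In this section, we fix our conventions on geometric $C^*$-algebras. A general reference is \cite{WY}.

Let $X$ be a closed connected Riemannian manifold with fundamental group $G$, and let $M\to X$ be a smooth map from a closed oriented Riemannian manifold. Let $\wt M$ be the induced $G$-covering and $\Lambda(\wt M)$ its Hilbert space of $L^2$-forms. Supports and propagation are measured in $\wt X$.

\begin{definition}
Let $\cM(M)$ be the $*$-algebra of bounded norm-continuous families $a(t)$, $t\in[1,\infty)$, of $G$-equivariant operators on $\Lambda(\wt M)$ whose propagation is bounded and tends to $0$ as $t\to\infty$. For $I=[1,\infty)$, $(1,\infty)$ or $(1,2)$, let $\cA_I(M)$ be the ideal of locally compact families vanishing outside $I$.
\end{definition}

Choose a relatively compact Borel fundamental domain $\Omega\subset\wt X$. Then $a\in\cM(M)$ is a finite sum $\sum a_g\otimes r_g$ on $\Lambda(\wt M|_\Omega)\otimes\ell^2(G)$, where $r$ is the right regular representation. Replacing $r_g$ by $g\in C^*_{\max}(G)$ defines the norm $\|a\|_{\max}$. All norms include the supremum over $t$.

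For $M=X$, the completions of $\cA_I$ are $C^*_L(\wt X)^G$, $C^*_{L,0}(\wt X)^G$ and the suspension of $C^*(\wt X)^G$, or their maximal versions. The Roe algebra $C^*(\wt X)^G$ itself is obtained by keeping only $t=1$ and dropping all conditions at infinity. Our constructions apply to this case too, compatibly with evaluation at $1$. If $X$ is a component of $M$, the module is standard. The $K$-groups then do not depend on $M$, and do not change if the module is tensored with $\ell^2$. We regard all classes as lying in these groups, which implements the push-forward to $X$.

One usually requires uniform continuity in $t$. The next lemma, proved by the Eilenberg swindle of \cite{Yu}, lets us ignore this.

\begin{lemma}\label{lem:swindle}
\begin{enumerate}
\item Consider the completed algebra of jointly continuous families $a(t,s)$, $s\in[0,1]$, which lie in $\cA_I$ with norm and propagation bounds uniform in $s$. The evaluations at $s=0$ and $s=1$ agree in $K$-theory.
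\item Requiring uniform continuity in $t$ does not change the $K$-groups.
\end{enumerate}
\end{lemma}

\begin{proof}
By suspending, it suffices to treat $K_1$. For (1) we must show $[u(\cdot,0)]=0$ for a unitary $u$ with $u(\cdot,1)=1$. Choose a continuous $\varepsilon(t)>0$ such that $\|u(t,s)-u(t,s')\|\le1$ for $|s-s'|\le\varepsilon(t)$. Put $u_k(t)=u(t,\min\{1,k\varepsilon(t)\})$. Locally in $t$, almost all $u_k$ equal $1$. So $\bigoplus_{k\ge0}u_k$ and $\bigoplus_{k\ge0}u_{k+1}$ define classes. They are at distance at most $1$, whence $[u_0]=0$.

For (2), countably many given families become uniformly continuous after composition with a suitable $1$-Lipschitz homeomorphism $\vartheta$ of $[1,\infty)$ fixing $[1,2]$. With (1), this gives surjectivity. For injectivity it suffices to show $[u]=[u\circ\vartheta]$ in the uniformly continuous algebra. Apply the same swindle to $u_k(t)=u(\max\{\vartheta(t),t-k\varepsilon\})\,u(\vartheta(t))^{-1}$, with $\varepsilon$ a small constant.
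\end{proof}

Let $D(t)$ be a family of self-adjoint operators with $\chi(D)\in\overline{\cM}$ for all $\chi\in C[-\infty,\infty]$. By finite propagation speed, this holds for the rescaled de Rham operators and fiberwise de Rham operators used below. Let $x_i=D+v_i$, $i=0,1$, be uniformly invertible, with $v_i\in\overline\cM$ self-adjoint and $(v_0-v_1)(D+\sqrt{-1})^{-1}\in\overline{\cA_I}$. The resolvent identity shows that the positive projections $P_+(x_i)$ lie in $\overline\cM$ and differ by an element of $\overline{\cA_I}$, and that $x_0x_1^{-1}-1\in\overline{\cA_I}$. Following \cite{HR}, put
\[
[x_0,x_1]=\begin{cases}[P_+(x_0)]-[P_+(x_1)],&\dim M\text{ even},\\ [x_0x_1^{-1}|_{\Lambda^{even}}],&\dim M\text{ odd},\end{cases}
\]
where in the second case the $x_i$ reverse the parity of forms. This class in $K_{\dim M}(\overline{\cA_I})$ is additive under direct sums and homotopy invariant, and $[x_0,x_1]+[x_1,x_2]=[x_0,x_2]$.

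\section{Higher invariants of signature operator}\label{sec:sig}

In this section, we write the invariants of \cite{HR,WXY,LW} in a convenient form.

Let $\dim M=m$, and let $S=i^{p(p-1)+[m/2]}*$ on $p$-forms. This is a self-adjoint unitary. Put $a^\dagger=Sa^*S$, so that $d^\dagger=-d$. Let $b$ be a differential of degree one with $b^\dagger=-b$. A \emph{duality} for $b$ is a degree zero chain homotopy equivalence $\sigma$ with $\sigma^\dagger=\sigma$. Set
\[
\cD(b,\sigma)=\begin{pmatrix}b&0\\ \sigma&-b\end{pmatrix},\qquad x(b,\sigma)=b+b^*+S\sigma .
\]
The cone $\cD=\cD(b,\sigma)$ is contractible, and $\cD+\cD^*$ is unitarily equivalent to $x(b,\sigma)\oplus x(b,-\sigma)$. Hence both summands are invertible. The $K$-homology class of the signature operator is
\[[D^{sgn}_M]=[x(t^{-1}d,1),\,x(t^{-1}d,-1)].\]

For a smooth map $f:M'\to M$, choose a submersion $q:M'\times\mathbb D^k\to M$ with $q(\cdot,0)=f$. Let $T_f=\int q(\cdot,y)^*\,v(y)\,dy$, acting on the coverings, where $v$ is a bump function of integral one. We use the following standard facts \cite{HS,XY}, in which $\simeq$ denotes chain homotopy by bounded equivariant operators of finite propagation. The operator $T_f$ is a bounded chain map of finite propagation. Up to $\simeq$, it depends only on the homotopy class of $f$, is functorial, and equals $f^*$ if $f$ is a diffeomorphism. If $f$ is an orientation-preserving homotopy equivalence, then $T_fT_f^\dagger\simeq1$ and $T_f^\dagger T_f\simeq1$.

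In the last case, each invertible Hermitian $2\times2$ matrix $w$ gives a duality
\[\sigma_w=\begin{pmatrix}w_{11}&w_{12}T_f\\ w_{21}T_f^\dagger&w_{22}\end{pmatrix}\]
on $M'\sqcup M$. Choose a path $w(t)$ of such matrices with $w(1)=\mathrm{diag}(1,-1)$ and $w(t)=-w(1)$ for $t\ge2$.

\begin{definition}\label{def:rho}
With $\sigma_0=\sigma_{w(1)}$ and $\sigma_1(t)=\sigma_{w(t)}$, the higher rho invariant is
\[\rho(f)=[x(t^{-1}d,\sigma_0),\,x(t^{-1}d,\sigma_1)]\in K_m(C^*_{L,0}(\wt M)^G).\]
The same formula defines $\rho_{\max}(f)$.
\end{definition}

The Higson--Roe path of duality operators (see \cite{HR,LW,LXY}) is, at each time, chain homotopic to $S\sigma_w$ for a path $w$ of this kind. Linear interpolation therefore shows that Definition \ref{def:rho} agrees with the usual one.

\begin{lemma}\label{lem:comp}
The class $\rho(f)$ is independent of the path. Replacing $(\sigma_0,\sigma_1)$ by $(-\sigma_0,-\sigma_1)$ changes its sign. Moreover $\rho(f\circ f')=\rho(f)+f_*\rho(f')$.
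\end{lemma}

\begin{proof}
For homotopy equivalences $M_1\to\dots\to M_k$, we have chain maps $T_{ij}$ with $T_{ii}=1$, $T_{ji}=T_{ij}^\dagger$ and $T_{ij}T_{jl}\simeq T_{il}$. They give dualities $\sigma_w=(w_{ij}T_{ij})$. Let $w,w'$ be diagonal sign matrices of equal signature. Choose paths $w(t),w'(t)$ with $w(1)=w'(1)$ which equal $w,w'$ for $t\ge2$, and put
\[r(w,w')=[x(t^{-1}d,\sigma_{w(t)}),\,x(t^{-1}d,\sigma_{w'(t)})].\]
The invertible Hermitian matrices of a given signature retract onto a complex Grassmannian, which is simply connected. So $r$ is independent of the paths, and $r(w,w')+r(w',w'')=r(w,w'')$. Let $w_i$ have its only positive entry in place $i$. For $i<j$, $r(w_i,w_j)$ is the push-forward of the higher rho invariant of $M_i\to M_j$. The cases $k=2$ and $k=3$ give the assertions.
\end{proof}

\section{Hermitian cycles}\label{sec:herm}

In this section, we define a group which receives signatures over Banach algebras, where positive projections are not available.

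Let $R$ be a unital $\mathbb Z/2$-graded complex Banach algebra with a continuous even involution $\dagger$. Let $V=V^0\oplus V^1$ be a finite dimensional space with a nondegenerate Hermitian form for which $V^0$ and $V^1$ are isotropic. Give $\mathrm{End}(V)\otimes R$ the total grading and the product involution, without Koszul signs.

\begin{definition}
A \emph{cycle} over $R$ is an odd self-adjoint $\cD\in\mathrm{End}(V)\otimes R$ such that $\cD^2=0$ and $\cD\eta+\eta\cD=1$ for some $\eta$, called a contraction. In the Grothendieck group of homotopy classes of cycles, let $\W(R)$ be the subgroup of differences of cycles of equal size. For nonunital $J$, put $\W(J)=\ker(\W(J^+)\to\W(\C))$.
\end{definition}

The two definitions agree for unital $J$, since then $J^+=J\times\C$. The space $V$ is isomorphic to $\C^k\oplus\C^k$ with the hyperbolic form, uniquely up to homotopy. Thus a cycle is a matrix
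\begin{equation}\label{eq:cycle}
\cD=\begin{pmatrix}b&\nu\\ \sigma&b^\dagger\end{pmatrix},\qquad b\text{ odd},\quad\sigma=\sigma^\dagger\text{ and }\nu=\nu^\dagger\text{ even}.
\end{equation}

\begin{proposition}\label{prop:W}
The functor $\W$ is homotopy invariant and split exact, and inverts corner embeddings $J\to M_l(J)$. If $J$ is the closure of an increasing union of closed graded involutive subalgebras $J_i$, then $\W(J)=\varinjlim\W(J_i)$.
\end{proposition}

\begin{proof}
Homotopy invariance is clear. We may take contractions to be odd and self-adjoint. We make four observations.

(a) If $\eta$ is a contraction, so is $\eta'+\eta(1-\cD\eta'-\eta'\cD)$ for any $\eta'$. Hence a contraction of a cycle modulo an ideal lifts to a contraction.

(b) Let $\cD'$ be a cycle close to $\cD$. Then $v=\cD'\eta+\eta\cD$ is even and close to $1$, and $v\cD=\cD'v$. So the $\dagger$-unitary $v(v^\dagger v)^{-1/2}$, which is close to $1$, conjugates $\cD$ to $\cD'$. Hence close cycles are homotopic, and homotopies are implemented by paths of even unitaries starting at $1$.

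(c) Every cycle is a summand of one homotopic to a scalar cycle. Indeed, let $V'=\C^2\oplus\C^2$ be the orthogonal sum of two hyperbolic planes, graded by $\zeta=1\oplus-1$. Let $c=\left(\begin{smallmatrix}0&E_{12}\\E_{12}&0\end{smallmatrix}\right)$, where $E_{12}$ is the matrix unit. This is a contractible odd self-adjoint differential. Then $\cos s\,\zeta\otimes\cD+\sin s\,c\otimes1$ is a path of cycles on $V'\otimes V$, and $\cD$ is a summand of $\zeta\otimes\cD$.

(d) Let $\cD',\eta'$ be odd self-adjoint elements close to $\cD,\eta$. Put $z=\cD'\eta'-\eta'\cD'$ and $e=\frac12(1+z(z^2)^{-1/2})$. Then $e$ is an even idempotent close to $\cD\eta$, and $e^\dagger=1-e$. So $e\cD'e^\dagger$ has square zero and is close to $\cD$. Its anticommutator with $\eta'$ is invertible, so it is a cycle.

Continuity follows from (b) and (d), applied to cycles and to subdivided homotopies.

Let $R\to R/J$ have a unital splitting. By (c), an element of $\ker(\W(R)\to\W(R/J))$ has the form $[\cD]-[c]$, with $c$ scalar and $\cD$ homotopic to $c$ modulo $J$. Lift the unitaries of (b) by the splitting and conjugate. Then $\cD\equiv c$ modulo $J$, and by (a) the element comes from $\W(J)$. Conversely, by (b) and (c) every element of $\W(J)$ has the form $[\cD]-[c]$ with $\cD\equiv c$. If it vanishes over $R$, then after adding a scalar cycle there is a homotopy $\cD_s$ over $R$ from $\cD$ to $c$. Write its reduction as $u_scu_s^{-1}$, and lift $u_s$ by the splitting. Then $u_s^{-1}\cD_su_s$ joins $\cD$ to $c$ over $J^+$. This proves split exactness.

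For corner embeddings we may now assume that $J$ is unital. A cycle over $M_l(J)$ on $V$ is the same as a cycle over $J$ on $V\otimes\C^l$. This gives an isomorphism which is left inverse to the corner map.
\end{proof}

Let $J$ be a closed graded involutive ideal of $R$, and let $R_J=\{(a_0,a_1):a_0-a_1\in J\}$ be the double. By (a), two cycles congruent modulo $J$ form a cycle over $R_J$. By split exactness they define
\[[\cD_0,\cD_1]=[(\cD_0,\cD_1)]-[(\cD_1,\cD_1)]\in\W(J).\]

Now let $A\subset\overline\cM$ be the maximal or reduced completions of $\cA_I(M)\subset\cM(M)$, with $\dim M=m$. They are graded by the parity of forms, and carry the involution $\dagger$.

\begin{proposition}\label{prop:j}
There is a homomorphism $j:K_m(A)\to\W(A)$ with the following property. Let $b\in\overline\cM$ have dualities $\sigma_0\equiv\sigma_1$ modulo $A$, and put $\xi^\pm=[x(b,\pm\sigma_0),x(b,\pm\sigma_1)]$. If $\xi^-=-\xi^+$, then
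\[[\cD(b,\sigma_0),\cD(b,\sigma_1)]=j(\xi^+).\]
The map $j$ is compatible with enlarging $I$, adding components to $M$, and evaluation at $1$.
\end{proposition}

\begin{proof}
We compute $\W(R)$ for $R=\overline\cM$ and for its double. Let $e_p$ be the projection onto $p$-forms, $e=\sum e_{2p}$ and $e'=1-e$. Conjugation by $1\oplus S$ turns \eqref{eq:cycle} into $\left(\begin{smallmatrix}b&r\\ s&b^*\end{smallmatrix}\right)$, where $s=S\sigma$ and $r=\nu S$ are $*$-self-adjoint.

\paragraph{Even case.} Let $m=2l$. Conjugation by $\left(\begin{smallmatrix}e&e'\\e'&e\end{smallmatrix}\right)$ gives $\left(\begin{smallmatrix}0&z_1\\z_0&0\end{smallmatrix}\right)$, where
\[z_0=se+re'+be+eb^*,\qquad z_1=se'+re+be'+e'b^*.\]
Thus cycles correspond bijectively to self-adjoint pairs with $z_0z_1=0$ and $z_0+z_1$ invertible. Such pairs retract onto the quadruples of projections $P_\pm(z_0),P_\pm(z_1)$ with sum $1$. Hence
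\[\W(A)\cong\{(a_0^+,a_0^-,a_1^+,a_1^-)\in K_0(A)^4:\ a_0^++a_0^-+a_1^++a_1^-=0\}.\]

Consider the given pair as a cycle over the double; here $r=0$. For $p\le l$, let $e_{[p]}$ be the projection onto the degrees $p$ and $m-p$, and put
\[x_p=(s+b)e_{[p]}+e_{[p]}b^*,\qquad f_p=e_p+e_{m-p+1}.\]
Then $z_0=\sum x_{2p}$, $z_1=\sum x_{2p+1}$ and $\sum f_p=1$. The $x_p$ have orthogonal supports with sum $1$. The element $x_l$ is supported under $f_l$. For $p<l$, $x_p$ is supported under $f_p+f_{p+1}$ and interchanges these two projections. So $P_+(x_p)$, $P_-(x_p)$, $f_p\,\mathrm{supp}(x_p)$ and $f_{p+1}\,\mathrm{supp}(x_p)$ have the same class $c_p$, and $[f_p]=c_{p-1}+c_p$ with $c_{-1}=0$.

Since $f_p$ is diagonal in the double, induction shows that $c_p$ has zero component in $K_0(A)$ for all $p<l$. Only $x_l$ remains. The invariants of the pair are therefore $(\xi^+,-\xi^+,0,0)$ for even $l$, and $(0,0,\xi^+,-\xi^+)$ for odd $l$. These formulas define $j$.

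\paragraph{Odd case.} Let $m=2l+1$, so that $b,r,s$ are odd. On the eigenspaces of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have
\[\cD+\cD^*=\begin{pmatrix}x^+&0\\0&x^-\end{pmatrix},\qquad\cD-\cD^*=\begin{pmatrix}0&-y^*\\y&0\end{pmatrix},\]
with $x^\pm=b+b^*\pm(r+s)$ and $y=b-b^*+r-s$. Normalize $\cD$ to $\cD|\cD+\cD^*|^{-1}$. This retracts the cycles onto the triples consisting of odd self-adjoint unitaries $x^\pm$ and an odd unitary $y$ with $x^-y=-yx^+$. In such a triple, $ex^+S$, $ex^-S$ and $eyS$ are arbitrary unitaries over the full corner $eRe$, and they determine the rest. Hence $\W(A)\cong K_1(A)^3$.

The first two invariants of the given pair are $\xi^+$ and $\xi^-$. Put $\varsigma=\sum(-1)^{[p/2]}e_p$. On odd forms, $\varsigma y\varsigma=-x(b,(-1)^l\sigma)$. So the invariants are $(\xi^+,-\xi^+,(-1)^l\xi^+)$, and this formula defines $j$. In both cases the stated compatibilities are clear from the formulas.
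\end{proof}

\section{Lifting operators to the total space}\label{sec:lift}

In this section, we lift operators from $B$ to $E$, multiplicatively up to fiberwise homotopy. We then study the norm defined by this lift.

\subsection{The lift}

Let $M\to B$ be a smooth map with $\dim M=m$, and let $E_M\to E$ be the pulled back bundle. A connection and a fiber metric on $E$ induce such data on $E_M$. Let $N_V$ and $N_H$ be the vertical and horizontal degrees. On $E_M$ we have $d=d_V+d_H+d_2$, where the terms raise $N_H$ by $0$, $1$ and $2$. We consider two kinds of differentials, $\delta$ on $\Lambda(\wt M)$ and $\bar\delta$ on $\Lambda(\wt E_M)$:
\[
\begin{array}{lll}
\text{de Rham type:}&\delta=t^{-1}d,&\bar\delta=t^{-N_H}d\,t^{N_H}=d_V+t^{-1}d_H+t^{-2}d_2,\\
\text{flat type:}&\delta=0,&\bar\delta=d_V.
\end{array}
\]
We also allow finite direct sums of both types. Commutators are graded by the parity of forms. Commutators with $\delta$ and $\bar\delta$ are taken in the sense of distributions. Let $\cC$ be the algebra of matrices $a$ over $\cM(M)$ such that $[\delta,a]$ is also a matrix over $\cM(M)$. For a single flat summand, $\cC=\cM(M)$.

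Call a matrix $Z$ over $\cM(E_M)$ \emph{filtered} if $Z=\sum_{k\ge0}Z^{(k)}$, where $Z^{(k)}$ lowers $N_V$ by $k$, and $\|Z^{(k)}(t)\|\to0$ as $t\to\infty$ for $k\ge1$. Put
\[
\cF=\{Z:Z\text{ and }[\bar\delta,Z]\text{ are filtered}\},\quad\cF^1=\{Z\in\cF:Z^{(0)}=0\},\quad\cN=\cF^1+[\bar\delta,\cF^1].
\]
Then $\cN$ is an ideal of $\cF$, stable under $\dagger$ and $[\bar\delta,\cdot\,]$. From now on, $\equiv$ means congruence modulo $\cN$.

Let $\Gamma=\ker(G\to H)$, and let $\wt F$ be the fiber of $\wt E\to\wt B$ over a base point $x_0$. Since $\wt B$ is simply connected, parallel transport from any fiber to $\wt F$ is unique up to $\Gamma$-equivariant isotopy. A $\Gamma$-equivariant trivialization $\theta:\wt E|_U\to\wt F\times U$ is \emph{admissible} if on each fiber it lies in this isotopy class. Admissible trivializations exist if each component of $U$ lies in a convex ball. Any two are isotopic if the components of $U$ are contractible.

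For forms $\omega_1$ on $\wt F$ and $\omega_2$ on $\wt M|_U$, put
\[\Theta(\omega_1\otimes\omega_2)=(i^{-n}t)^{\deg\omega_2}\;t^{-N_H}\theta^*(\omega_1\wedge\omega_2)\]
on summands of de Rham type. This operator does not raise $N_V$, and $\Theta^{(k)}=O(t^{-k})$ over compact subsets of $U$. The same holds for its inverse. On flat summands let $\Theta$ be the fiberwise pull-back $\Theta^{(0)}$. With $\epsilon$ the parity operator on $\Lambda(\wt F)$, in both cases
\[\bar\delta\,\Theta=\Theta\,\partial,\qquad\partial=d\otimes1+i^n\epsilon\otimes\delta.\]

The operator $d\otimes1+i^n\epsilon\otimes d$ is $\dagger$-skew with respect to $S_F\otimes S_M$. The conditions $S^2=1$ and $d^\dagger=-d$ determine the phases in front of the Hodge star up to one sign. Changing the sign of $S_F$ if necessary, we may therefore assume that $S_F\otimes S_M$ corresponds to the operator $S$ of the product. Since $\theta^*$ preserves the intersection form, it follows that $\Theta^\dagger=\Theta^{-1}$.

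For a homogeneous family $a$ supported in a compact subset of $U\times U$, put
\[\hat a=\epsilon^{|a|}\otimes a,\qquad L_\theta(a)=\Theta\,\hat a\,\Theta^{-1}.\]
The map $L_\theta$ is multiplicative, and $[\bar\delta,L_\theta(a)]=i^nL_\theta([\delta,a])$. It does not change if $\theta$ is composed with a fixed diffeomorphism of model fibers. In particular the base point plays no role.

Cover $B$ by finitely many balls of radius less than a tenth of the convexity radius. Let $\{U_i\}$ be their lifts to $\wt B$, with an invariant smooth partition of unity $\{\varphi_i\}$. Choose admissible trivializations $\theta_{ij}$ over $U_i\cup U_j$ for representatives of the $H$-orbits of ordered pairs, and translate them. The \emph{lift} of $a\in\cC$ is
\[\tilde a=\tfrac12\sum_{i,j}\big(L_{\theta_{ij}}+L_{\theta_{ji}}\big)(\varphi_ia\varphi_j)\in\cF.\]
Only finitely many orbits contribute to this sum.

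\begin{lemma}\label{lem:lift}
We have $\tilde1=1$ and $\tilde a^\dagger=(-1)^{n|a|}\wt{a^\dagger}$. Moreover
\[\tilde a\,\tilde a'\equiv\wt{aa'},\qquad[\bar\delta,\tilde a]\equiv i^n\wt{[\delta,a]}.\]
\end{lemma}

\begin{proof}
The two equalities follow from the construction. Let $\theta_s$ be an isotopy of admissible trivializations over $U$, and let $\iota_s$ be contraction with its vertical velocity field. Cartan's formula gives $\frac d{ds}\Theta_s=\Theta_s[\partial,\iota_s]$ for both types. For $a$ supported over $U$, put
\[K(a)=\int_0^1\Theta_s[\iota_s,\hat a]\Theta_s^{-1}\,ds.\]
Differentiate $L_{\theta_s}(a)$ against compactly supported smooth forms and use the Jacobi identity. This gives
\begin{equation}\label{eq:change}
L_{\theta_1}(a)-L_{\theta_0}(a)=[\bar\delta,K(a)]+i^nK([\delta,a]).
\end{equation}
The operator $K(a)$ lowers $N_V$. Its propagation is bounded and tends to $0$, since $[\iota_s,\hat a]$ is local along $\wt F$. Furthermore, $\iota_s$ is a norm-continuous function on $U$ with values in the odd operators on $\Lambda(\wt F)$. On compact sets it is a uniform limit of sums of terms $c\otimes\varphi$, with $\varphi$ a continuous function on $U$. We have $[c\otimes\varphi,\hat a]=c\,\epsilon^{|a|}\otimes[\varphi,a]$, which tends to $0$ because the propagation of $a(t)$ does. So $\|K(a)(t)\|\to0$, and likewise for $K([\delta,a])$. Thus the sum of the $H$-translates of \eqref{eq:change} lies in $\cN$.

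Hence we may change trivializations in each orbit of terms. Write $a_{ij}=\varphi_ia\varphi_j$, and use one admissible trivialization over $U_i\cup U_j\cup U_k\cup U_l$. After summing over translates,
\[
L_{\theta_{ij}}(a_{ij})L_{\theta_{kl}}(a'_{kl})\equiv L_{\theta_{il}}(a_{ij}a'_{kl}),\qquad
L_{\theta_{ij}}(\varphi_k[\delta,a_{ij}]\varphi_l)\equiv L_{\theta_{kl}}(\varphi_k[\delta,a_{ij}]\varphi_l).
\]
Summing over the finitely many orbits of quadruples which contribute proves both congruences.
\end{proof}

\begin{definition}
For $a\in\cC$, put
\[\|a\|_\pi=\inf\{\|Z^{(0)}\|:Z\in\cF,\ Z\equiv\tilde a\},\qquad\|a\|_\wedge=\max\{\|a\|_{\max},\|a\|_\pi\}.\]
Let $\wh A\subset\wh\cM$ be the completions of $\cA_I(M)\subset\cM(M)$, of flat type, for $\|\cdot\|_\wedge$. Let $\wh\cC$ be the completion of $\cC$ for $\|a\|_\wedge+\|[\delta,a]\|_\wedge$.
\end{definition}

By Lemma \ref{lem:lift}, these are graded Banach algebras with continuous involution $\dagger$. Estimating the terms of $\tilde a$ separately, we find a constant $C$ with
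\begin{equation}\label{eq:short}
\|a\|_\wedge\le C\|a\|_{\max}\quad\text{whenever $a$ has propagation at most }1.
\end{equation}

\subsection{Comparison with the $C^*$-completion}

In this subsection all summands are flat. Fix $H\to Q$ as in Theorem \ref{thm:main1}, with kernel $H_0$.

Give degree $h\in H$ to the operators sending forms over $k\Omega$ to forms over $kh^{-1}\Omega$ for all $k$. Through $H\to Q$, this grades $\cM(M)$, $\cM(E_M)$, their ideals $\cA_I$, and $\cF$, $\cN$ by $Q$. The lift preserves degrees, since $\Theta$ commutes with Borel functions on the base. For such a graded algebra $\mathcal X$ and a separable $Q$-$C^*$-algebra $P$, put
\[\mathcal X\boxtimes P=\bigoplus_{q\in Q}\mathcal X_q\odot Pq\ \subset\ \mathcal X\odot(P\rtimes_rQ).\]
On $\cM(E_M)\boxtimes P$ we use the spatial tensor norm. As before, this defines $\|\cdot\|_\pi$ on $\cM(M)\boxtimes P$, using $\cF\boxtimes P$ modulo $\cN\boxtimes P$. We obtain three completions:
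\begin{itemize}
\item $A_E(P)$ is the completion of $\cA_I(E_M)\boxtimes P$, with the module tensored by $\ell^2$;
\item $A(P)$ is the completion of $\cA_I(M)\boxtimes P$ for the norm $\|\cdot\|_{\max}$ of bounded functions of $t$ with values in $\cK\otimes(P\rtimes_{\max}H)$;
\item $\wh A(P)$ is its completion for $\max\{\|\cdot\|_{\max},\|\cdot\|_\pi\}$.
\end{itemize}
For $P=\C$, the unitary $\sum_k\chi_{k\Omega}\otimes k^{-1}$ on $\Lambda(\wt E_M)\otimes\ell^2(Q)$ conjugates $Z\otimes1$ to $\sum Z_q\otimes q$. So we recover the algebras without coefficients. The proof of Lemma \ref{lem:swindle}(1) respects the grading, and applies to $A_E(P)$. Write $\kappa_P:\W(\wh A(P))\to\W(A(P))$ for the natural map.

\begin{lemma}\label{lem:KK}
The functors $\W(\wh A(P))$, $\W(A(P))$ and $K_*(A_E(P))$ factor through $KK^Q$. Natural transformations between them commute with the action of $KK^Q$.
\end{lemma}

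\begin{proof}
We use the universal property \cite{Th,Me}. A functor from separable $Q$-$C^*$-algebras to an additive category factors uniquely through $KK^Q$ if it is homotopy invariant, is split exact, and inverts $P\otimes\cK(\mathcal H_1)\to P\otimes\cK(\mathcal H_1\oplus\mathcal H_2)$ for nonzero separable $Q$-Hilbert spaces. The second assertion follows by applying this to the category of arrows.

Equivariant homomorphisms induce contractions of the three completions. By density, homotopies induce homotopies. For a split extension with ideal $J$, the induced projection $P\to J$ gives maps of norm at most $2$. So the completions again form split extensions. If $u$ is the representation on $\mathcal H$, then $(p\otimes k)q\mapsto(p\otimes ku_q)q$ identifies each completion for $P\otimes\cK(\mathcal H)$ with the one for the trivial representation, compatibly with subrepresentations. The latter is the closure of an increasing union of matrix algebras over the completion for $P$. Now apply Proposition \ref{prop:W} and the corresponding properties of $K$-theory.
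\end{proof}

The next estimate is the only place where the factorization of $\mu$ is used.

\begin{lemma}\label{lem:bound}
For each $q\in Q$ there is $C_q$ such that $\|z\|_\pi\le C_q\|z\|_{\max}$ for all $z\in\cA_I(M)_q\odot Pq$.
\end{lemma}

\begin{proof}
We may assume that $z$ has pure parity, and we drop the unitary factor $q$. The estimate \eqref{eq:short} holds with coefficients. After a cut-off in $t$, we may therefore assume that $z$ has compact support in $t$.

Let $\wh F\subset\wt E$ be the union of the fibers over $Hx_0$. It is a $G$-covering of $F$. Cut $\Omega$ into finitely many small Borel pieces, trivialize admissibly near each piece, and translate by $G$. This gives a fixed bounded isomorphism
\[\Xi:\Lambda(\wh F)\otimes\Lambda(\wt M|_\Omega)\to\Lambda(\wt E_M)\]
intertwining $d\otimes1$ and $d_V$. For $h\in H$, parallel transport along the lifts of a loop, from $kx_0$ to $kh^{-1}x_0$, induces a $G$-equivariant chain map $u_h$ on $\Lambda(\wh F)$. We have $u_hu_{h'}\simeq u_{hh'}$. Writing $z=\sum z_h\otimes r_h$, we claim that
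\begin{equation}\label{eq:model}
\tilde z\equiv\Xi\Big(\sum_hu_h\epsilon^{|z|}\otimes z_h\Big)\Xi^{-1}.
\end{equation}
Indeed, both sides are sums of blocks $\Theta'\hat a\,\Theta''^{-1}$, with the same blocks $a$ of $z$ and with admissible $\theta',\theta''$. For families compactly supported in $t$, the decay condition defining $\cF^1$ is void. So the identity $\Theta_1-\Theta_0=[d_V,\int\Theta_s\iota_s\,ds]$ allows us to change $\theta'$ and $\theta''$ separately. This proves \eqref{eq:model}. For the same reason, each $u_h$ may be replaced by any chain homotopic map.

For $h\in H_0$, the underlying diffeomorphism of $F$ is homotopic to the identity. Lifting the homotopy gives $u_h\simeq v_h$, where $v_h$ comes from an automorphism of the covering $\wh F\to F$. This $v_h$ is unitary and commutes with $D=d+d^*$.

Let $\chi$ be an even Schwartz function with compactly supported Fourier transform and $0\le\chi\le1=\chi(0)$. Put $\chi_k=\chi(kD)$. Then $\chi_k\simeq1$, since $1-\chi(x)$ is divisible by $x^2$. Also $\|d\chi_k\|\to0$ as $k\to\infty$. Since $v_hv_{h'}-v_{hh'}=dY+Yd$ for a bounded $Y$, we get
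\[(v_hv_{h'}-v_{hh'})\chi_k^2=\chi_k(dY+Yd)\chi_k\longrightarrow0.\]

Represent faithfully the $C^*$-algebra of bounded sequences in $B(\Lambda(\wh F))\otimes(\cK\otimes P)^+$ modulo null sequences. On the closed range of $(\chi_k^2)_k$, the $v_h$ form a unitary representation of $H_0$ commuting with $\cK\otimes P$. So for finitely many $c_h\in\cK\otimes P$,
\[\limsup_k\Big\|\sum_{h\in H_0}v_h\chi_k^2\otimes c_h\Big\|\le\Big\|\sum_{h\in H_0}c_hh\Big\|_{\cK\otimes(P\rtimes_{\max}H_0)}.\]
By compactness this is uniform in $t$. Moreover $P\rtimes_{\max}H_0$ embeds isometrically in $P\rtimes_{\max}H$.

If $z\ne0$, choose $h_q\in H$ over $q$. In \eqref{eq:model}, replace $u_{hh_q}$ by $v_h\chi_k^2u_{h_q}$ and let $k\to\infty$. This gives $\|z\|_\pi\le\|\Xi\|\,\|\Xi^{-1}\|\,\|u_{h_q}\|\,\|z\|_{\max}$.
\end{proof}

\begin{proposition}\label{prop:proper}
If $P$ is proper, then $\kappa_P$ is an isomorphism.
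\end{proposition}

\begin{proof}
By definition, $P$ is a $C_0(Y)$-algebra for a proper $Q$-space $Y$. For relatively compact open $O\subset Y$, put $P_O=\overline{C_0(O)P}$ and
\[J_O=\bigoplus_q\cA_I(M)_q\odot P_{O\cap qO}\,q.\]
This is an involutive subalgebra, and by properness only finitely many $q$ occur. Projection to a homogeneous component is contractive for $\|\cdot\|_{\max}$. By Lemma \ref{lem:bound}, the closures of $J_O$ in $\wh A(P)$ and in $A(P)$ therefore coincide. The union of the $J_O$ is dense in both algebras, so Proposition \ref{prop:W} applies.
\end{proof}

\section{Product formula for fibered manifolds}\label{sec:prod}

In this section, we define the transfer on $\W(\wh A)$, compute it on signature classes, and prove Theorems \ref{thm:main1} and \ref{thm:main2}. The first two subsections apply to every bundle.

\subsection{The transfer map}

A \emph{scale} is a continuous function $\lambda(t)\ge1/t$ tending to $0$ as $t\to\infty$. Scales form a convex directed set under the pointwise order. Put $Z_\lambda=\lambda^{N_V}Z\lambda^{-N_V}$. This operation commutes with $\dagger$. If $Z$ is filtered, then $Z_\lambda=\sum\lambda^{-k}Z^{(k)}$, and the decay of $Z^{(k)}(t)$ gives
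\begin{equation}\label{eq:limit}
\|Z_\lambda-Z^{(0)}\|\to0\quad\text{along the directed set of scales.}
\end{equation}

Let $b,\sigma,\nu\in\cC$ have the parities and symmetries of \eqref{eq:cycle}. Let $\bar b\equiv i^n\tilde b$, $\bar\sigma\equiv\tilde\sigma$ and $\bar\nu\equiv(-1)^n\tilde\nu$ have them too. Unless stated otherwise, we take these congruences to be equalities. Put
\[
\cD=\begin{pmatrix}\delta+b&\nu\\ \sigma&-\delta+b^\dagger\end{pmatrix},\qquad
X_\lambda(\cD)=(\bar\delta+\bar b)_\lambda+(\bar\delta+\bar b)_\lambda^*+S\bar\sigma_\lambda+\bar\nu_\lambda S.
\]

\begin{lemma}\label{lem:inv}
Suppose that for some $L\ge1$ and some odd $\eta\in M_2(\cC)$,
\[\|\eta\|_\pi<L,\qquad\|\cD\eta+\eta\cD-1\|_\pi<\tfrac12,\qquad\|\cD^2\|_\pi<\tfrac1{32L^2}.\]
Then $|X_\lambda(\cD)|\ge1/(5L)$ for all sufficiently large scales $\lambda$. For flat type, the same holds with coefficients in $P^+$.
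\end{lemma}

\begin{proof}
Form the matrix $\bar\cD$ from $\bar\delta,\bar b,\bar\sigma,\bar\nu$, and conjugate it by $1\oplus i^n$. As in Section \ref{sec:herm}, $X_\lambda(\cD)$ is unitarily equivalent to a summand of $\bar\cD_\lambda+\bar\cD_\lambda^*$. Write $\cD=(\delta\oplus-\delta)+a$ and $\Delta=\bar\delta\oplus-\bar\delta$. Then $\bar\cD-\Delta\equiv i^n\tilde a$. Choose an odd $\bar\eta\equiv i^{-n}\tilde\eta$ with $\|\bar\eta^{(0)}\|<L$. By Lemma \ref{lem:lift},
\[\bar\cD^2\equiv(-1)^n\wt{\cD^2},\qquad[\bar\cD,\bar\eta]\equiv\wt{[\cD,\eta]}.\]
Hence there are odd $K_1,K_2\in\cF^1$ and $Y_1,Y_2\in\cF$ with
\[\bar\cD^2=Y_1+[\Delta,K_1],\qquad[\bar\cD,\bar\eta]=1+Y_2+[\Delta,K_2],\]
where $\|Y_1^{(0)}\|<1/(32L^2)$ and $\|Y_2^{(0)}\|<1/2$.

Put $\nabla=(\bar\cD-K_1)_\lambda$ and $\eta'=(\bar\eta-K_2)_\lambda$. The subtractions cancel the two commutators with $\Delta$, up to elements of $\cF^1$. By \eqref{eq:limit}, for large $\lambda$ we have
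\[\|\eta'\|<L,\qquad\|\nabla\eta'+\eta'\nabla-1\|<\tfrac12,\qquad\|\nabla^2\|<\tfrac1{32L^2}.\]
Let $\omega$ be a compactly supported smooth unit vector. The first two inequalities give $\frac12\le L(\|\nabla\omega\|+\|\nabla^*\omega\|)$. Therefore
\[\|(\nabla+\nabla^*)\omega\|^2\ge\|\nabla\omega\|^2+\|\nabla^*\omega\|^2-2\|\nabla^2\|\ge\frac1{8L^2}-\frac1{16L^2}=\frac1{16L^2}.\]
Such vectors span a core, and $\|(K_1)_\lambda\|\to0$. The lemma follows.
\end{proof}

The lower bound is stable under small perturbations. So by \eqref{eq:limit} and compactness, $\lambda$ can be chosen uniformly on any compact family of such data lying in a finite dimensional space.

Let $(R,J)$ be $(\wh\cM,\wh A)$ or $(\wh A(P)^+,\wh A(P))$, and let $(\cD_0,\cD_1)$ be a cycle over $R_J$. Approximate it by matrices $\cD_0',\cD_1'$ of the form \eqref{eq:cycle} over the uncompleted algebra, congruent modulo the uncompleted ideal. Lemma \ref{lem:inv} applies to all sufficiently close approximations. Put
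\[\tau_P[\cD_0,\cD_1]=[X_\lambda(\cD_0'),X_\lambda(\cD_1')]\in K_{m+n}(A_E(P)),\qquad\lambda\text{ large}.\]

To see that this class is defined, let $D_V=d_V+d_V^*$, and let $\chi$ be a Schwartz function with compactly supported Fourier transform. In a trivialization, and after a compact cut-off, $\chi(\lambda D_V)$ is a norm-continuous function on the base with values in the compact operators of the fiber. Its product with a compact operator of the base is compact. Thus $\tilde a\,\chi(\lambda D_V)$ and $\tilde a^*\chi(\lambda D_V)$ lie in $\cA_I(E_M)$ for $a\in\cA_I(M)$, as required.

The class is independent of $\lambda$, by linear interpolation and Lemma \ref{lem:swindle}. It is independent of the approximation and invariant under homotopy, since homotopies can be approximated by polygonal paths. It is additive, and it vanishes on diagonal pairs. So we obtain homomorphisms
\[\tau_P:\W(\wh A(P))\to K_{m+n}(A_E(P)),\]
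natural in $P$. For $P=\C$ the two constructions agree through $\wh A^+\to\wh\cM$, and we write $\tau$ and $\kappa$.

\subsection{The transfer of higher invariants}

We treat two cases together. In the first, $M=N$, $I=[1,\infty)$, $(\sigma_0,\sigma_1)=(1,-1)$, and
\[\xi=g_*[D^{sgn}_N],\qquad\bar\xi=\bar g_*[D^{sgn}_{g^*E}].\]
In the second, $g$ is an orientation-preserving homotopy equivalence, $M=N\sqcup B$, $I=(1,\infty)$, the $\sigma_i$ are as in Definition \ref{def:rho}, and
\[\xi=\rho_{\max}(g),\qquad\bar\xi=\rho(\bar g).\]

\begin{theorem}\label{thm:refined}
For every bundle $\pi$, there is a class $\hat\xi\in\W(\wh A)$, represented by operators on the base, such that $\kappa(\hat\xi)=j(\xi)$ and $\tau(\hat\xi)=\bar\xi$.
\end{theorem}

\begin{proof}
In this proof $\delta=t^{-1}d$. For an even function $\psi$ and $r>0$, write $\psi_r=\psi(r(\delta+\delta^*))$.

\paragraph{A bounded model.} Choose an even $\psi>0$ with compactly supported Fourier transform, such that $\psi(0)=1$ and $|x|\psi(x)$ has a positive limit at infinity. For example, convolve $(1+x^2)^{-1/2}$ with a suitable nonnegative Schwartz function and normalize. On a flat summand put $b=\delta\psi_r\in\cM(M)$. Let $\Phi$ be the map from this summand to a de Rham summand given by $\psi_r^{m+1-p}$ on $p$-forms. Then $\Phi$ is locally compact, and
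\[\delta\Phi=\Phi b,\qquad\Phi^\dagger\delta=b\Phi^\dagger,\qquad\Phi\Phi^\dagger=\psi_r^{m+2},\qquad\Phi^\dagger\Phi=\psi_r^{m+2}.\]
In particular $\Phi,\Phi^\dagger\in\cC$. Write $1-\psi^{m+2}=x^2k(x)$ and $\omega=\psi^{m+2}+x^2\psi^2$. Then
\[1-\Phi\Phi^\dagger=[\delta,r^2\delta^*k_r],\qquad\Phi^\dagger\Phi+[b,r^2b^*]=\omega_r.\]

The function $\omega$ is positive and has a positive limit at infinity. Choose an even $\omega'\in\C+C_0(\mathbb R)$ with compactly supported Fourier transform and $\sup|1-\omega\omega'|<1/C$, with $C$ as in \eqref{eq:short}. Fix $r$ so small that $1-\omega_r\omega_r'$ has propagation at most $1$. Then $\omega_r$ is invertible in $\wh\cM$. So $\Phi$ and $\Phi^\dagger$ are chain homotopy equivalences over $\wh\cC$.

Thus the $\sigma_i'=\Phi^\dagger\sigma_i\Phi$ are dualities for $b$ over $\wh\cM$, and $\sigma_0'-\sigma_1'\in\cA_I(M)$. Define
\[\hat\xi=[\cD(b,\sigma_0'),\cD(b,\sigma_1')]\in\W(\wh A).\]

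\paragraph{Comparison with the de Rham complex.} On the sum of the de Rham and the flat summand, put
\[\Sigma_s=(\sigma_0\oplus\sigma_0')+v_s^\dagger(\sigma_1-\sigma_0)v_s,\qquad v_s=(\cos s,\ \sin s\,\Phi),\qquad 0\le s\le\pi/2.\]
This is a rotation of $\sigma_1\oplus\sigma_0$, composed with $1\oplus\Phi$ and its adjoint. So it is a duality for $\delta\oplus b$ over $\wh\cC$. It joins $\sigma_1\oplus\sigma_0'$ to $\sigma_0\oplus\sigma_1'$. The entries of $\Sigma_s-\Sigma_0$ vanish outside $I$, and those involving the flat summand are locally compact.

Hence $[x(\delta\oplus b,\pm\Sigma_0),x(\delta\oplus b,\pm\Sigma_s)]$ is defined, and it vanishes by homotopy invariance. At $s=\pi/2$, using Lemma \ref{lem:comp} for the sign, we get
\[[x(b,\pm\sigma_0'),x(b,\pm\sigma_1')]=[x(\delta,\pm\sigma_0),x(\delta,\pm\sigma_1)]=\pm\xi.\]
Proposition \ref{prop:j} now gives $\kappa(\hat\xi)=j(\xi)$.

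The cones $\cD(\delta\oplus b,\Sigma_s)$ have square zero and contractions over $\wh\cC$. Approximating the contractions over $\cC$, we see that Lemma \ref{lem:inv} applies to them. So the same homotopy argument works for $X_\lambda(\cD(\delta\oplus b,\Sigma_s))$. The relative classes are defined, by ellipticity on the de Rham summand and by the compactness argument above on the flat one. We obtain, for large $\lambda$,
\begin{equation}\label{eq:tau}
\tau(\hat\xi)=\big[X_\lambda(\cD(\delta,\sigma_0)),\,X_\lambda(\cD(\delta,\sigma_1))\big].
\end{equation}

\paragraph{Identification on the total space.} Let $\sigma_i^E$ be the dualities defining $\bar\xi$, and put $\bar\sigma_i=t^{-N_H}\sigma_i^Et^{N_H}$. We claim that $T_{\bar g}$ can be chosen so that $\bar\sigma_i\equiv\tilde\sigma_i$. Scalar entries lift to themselves, so only the entry $w_{12}(t)T_g$ and its adjoint need attention.

Let $q:N\times\mathbb D^k\to B$ define $T_g$. Shrink the disc so that the lifted paths $s\mapsto q(x,sy)$ starting in $\mathrm{supp}\,\varphi_i$ stay in a compact subset of $U_i$. Parallel transport along these paths gives a submersion $\bar q:g^*E\times\mathbb D^k\to E$, which we use to define $T_{\bar g}$. In an admissible trivialization over $U_i$,
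\[\bar q(z,x,y)=(c_{x,y}(z),q(x,y)),\qquad c_{x,0}=\mathrm{id}.\]
The maps $(c_{x,sy}(z),q(x,y))$, $s\in[0,1]$, are submersions, and their velocity in $s$ is vertical. Cartan's formula therefore gives a bounded operator $K$ of finite propagation, lowering $N_V$, with
\[\varphi_i(T_{\bar g}-1\otimes T_g)=[d,\varphi_iK]-d\varphi_i\wedge K.\]
Multiply by $w_{12}(t)$, which has compact support, conjugate by $t^{-N_H}$, and sum over $i$. The right side then lies in $\cN$, and the claim follows from \eqref{eq:change}.

By Lemma \ref{lem:inv}, we may interpolate linearly from $\tilde\sigma_i$ to $\bar\sigma_i$ in \eqref{eq:tau}. The two members of the pair remain equal outside $I$. Thus
\[\tau(\hat\xi)=[x(\bar\delta_\lambda,(\bar\sigma_0)_\lambda),\,x(\bar\delta_\lambda,(\bar\sigma_1)_\lambda)].\]
These operators are uniformly invertible for \emph{every} scale. Indeed, they come from dualities of a genuine complex, and their squares are at least $1$ for $t\ge2$. By Lemma \ref{lem:swindle}, we may deform $\lambda$ linearly to $1/t$. For that scale, $\bar\delta_\lambda=t^{-1}d$ and $(\bar\sigma_i)_\lambda=\sigma_i^E$. So $\tau(\hat\xi)=\bar\xi$.
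\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $P,\alpha,\beta$ be as in Definition \ref{def:gamma}. Using Lemma \ref{lem:KK} and Proposition \ref{prop:proper}, define
\[\pi^!=\tau\circ\alpha_*\circ\kappa_P^{-1}\circ\beta_*\circ j:K_m(A(\C))\to K_{m+n}(A_E(\C)).\]
Each factor is compatible with enlarging $I$ and with evaluation at $1$. This gives the diagram. Each factor is also compatible with adding components to $M$, since the connection and the trivializations were chosen on $E$. So $\pi^!$ is determined by the case $M=B$, and does not depend on $g$.

By Theorem \ref{thm:refined} and Lemma \ref{lem:KK}, $\beta_*j(\xi)=\kappa_P\beta_*(\hat\xi)$. Hence
\begin{equation}\label{eq:gamma}
\pi^!(\xi)=\tau(\gamma_*\hat\xi)=\gamma_*\tau(\hat\xi)=\gamma_*\bar\xi.
\end{equation}

It remains to see that $\gamma$ acts as the identity on $K_*(A_E(\C))$. Let $C\subset A_E(\C)\otimes\cK(\ell^2Q)$ be the closed span of the $a\otimes e_{q,q'}$ with $a$ of degree $qq'^{-1}$. Let $Q$ act on it by right translation. For $a$ of degree $q$, send $a\otimes pq$ to $(a\otimes e_{1,q^{-1}}\otimes p)q$. This identifies $A_E(P')$, naturally in $P'$, with the full corner of $(C\otimes P')\rtimes_rQ$ cut out by $e_{1,1}$. The norms agree because both sides have faithful conditional expectations onto their part of trivial degree. Since $C$ is a directed union of separable invariant subalgebras, property $(\gamma)$ gives $\gamma_*=\mathrm{id}$.

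The maximal norm was needed only for the representation of $H_0$ in Lemma \ref{lem:bound}. If $H_0$ is trivial, the whole proof works with reduced crossed products by $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Dold's theorem, $f_0$ is a fiberwise homotopy equivalence over $B'$. Lemma \ref{lem:comp} gives $\rho(f)=\rho(\bar g)+\bar g_*\rho(f_0)$. Apply Theorem \ref{thm:main1} to the first term, and the formula \eqref{eq:LW} of Liu and Wang to the second.
\end{proof}

\section{For special fiber bundles}\label{sec:special}

In this section, we list cases in which the hypothesis is automatic, and indicate what remains open.

\begin{corollary}
Theorems \ref{thm:main1} and \ref{thm:main2} hold in each of the following cases:
\begin{enumerate}
\item the structure group is a compact Lie group;
\item $F$ is a homotopy sphere, the $2$-torus, or a hyperbolic manifold of dimension at least $3$;
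\item $\pi_1(B)$ is a-T-menable or hyperbolic;
\item $F$ is simply connected and $\pi_1(B)$ acts trivially on $H^*(F;\mathbb R)$.
\end{enumerate}
In these cases, $\rho_{\max}(g_1)=\rho_{\max}(g_2)$ implies $\rho(\bar g_1)=\rho(\bar g_2)$. Moreover, if the higher index of $D^{sgn}_B$ vanishes in $K_m(C^*_{\max}(H))$, then that of $D^{sgn}_E$ vanishes in $K_{m+n}(C^*_r(G))$.
\end{corollary}

\begin{proof}
In (1), $\mu$ factors through the finite group of components. In (2), $\mathcal E(F)$ is $\mathbb Z/2$, is $GL_2(\mathbb Z)$, or is finite by Mostow rigidity. In (3), take $Q=H$. In (4), take $Q$ trivial. The proof of Lemma \ref{lem:bound} needs only that $u_h$ be chain homotopic to a unitary chain map. Here $\wh F=H\times F$, and Hodge theory on $F$ gives $u_h\simeq r_h\otimes1$. The last two assertions follow from the second and fourth columns in Theorem \ref{thm:main1}.
\end{proof}

\begin{remark}
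Suppose only that $Q$ has a $\gamma$-element. By \cite{Tu}, this holds if $Q$ embeds coarsely into Hilbert space, so it covers for instance all torus bundles. Then $\pi^!$ is still defined, and \eqref{eq:gamma} gives $\pi^!\rho_{\max}(g)=\gamma_*\rho(\bar g)$. We do not know whether $\gamma_*$ can always be omitted. For completely arbitrary monodromy, Theorem \ref{thm:refined} computes $\rho(\bar g)$ from the class $\hat\xi$, but we do not know whether $\rho_{\max}(g)$ alone determines it.
\end{remark}

\end{document}
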